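# Quadrature with trimming-independent accuracy for isogeometric methods on trimmed geometries

Claude

*Autonomous unpublished manuscript*

**Abstract.** Stability and error estimates for isogeometric methods on trimmed domains are usually proved with exact integrals on the cut elements. We show how to compute these integrals with guarantees that do not depend on the trimming. For every region or hypersurface cut out of a box by polynomials we construct an explicit rule with positive weights, and prove that its relative error decays almost exponentially. The constants depend only on the dimension and, polynomially, on the degree. Slivers, cusps, tangencies and near-degenerate intersections are all allowed. We also prove that no procedure with a bounded number of algebraic operations achieves a small relative error on all such regions. As an application, the minimally stabilized Nitsche method keeps its stability and optimal order after numerical integration, at linear assembly cost.

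## 1. Introduction

CAD models are built by Boolean operations, which discard parts of a spline patch without changing its parametrization. An isogeometric method posed directly on such a model works on a mesh that the boundary cuts arbitrarily [14]. This raises three difficulties: the stability of the boundary conditions, the conditioning of the linear system, and the integration on the cut elements.

Buffa, Puppi and Vázquez [3] resolved the first difficulty by a local modification of Nitsche's method, with estimates that hold for every position of the trimming boundary. Remedies for the second are surveyed in [18]. The analysis in [3] assumes exact integration, and the aim of this paper is a quadrature that is as insensitive to the trimming as the stabilization is. Such a rule must be accurate in a *relative* sense, because a B-spline may meet the domain only in an arbitrarily small region.

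We recall the main approaches to cut elements. One can reparametrize them or correct a simpler geometry [1, 12], subdivide them adaptively [7], or fit weights to moments [15, 17]. The a priori estimates known to us require a smooth boundary resolved by the mesh, or have constants that depend on the geometry.

The closest work is the algorithm of Saye [19]. It treats arbitrary polynomial level sets by nesting univariate rules between the real roots of resultants. For a fixed geometry his experiments show nearly exponential convergence, even at singularities. To our knowledge no bound uniform in the geometry has been proved for this or any other cut-cell algorithm. In computer algebra, the volume of a given semialgebraic set can be computed to high precision through Picard–Fuchs equations [11], at a cost that depends on the coefficients.

Our setting is as follows. Let $P$ be any real polynomial of degree at most $D$, and let $S$ be a union of connected components of $(0,1)^d\setminus\{P=0\}$. For each $n$ we construct a rule $\mathcal Q_n$ with positive weights and at most $A(n\log n)^d$ nodes, all in $S$, such that for $n\ge A$
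$$
\Big|\mathcal Q_n q-\int_S q\Big|\le e^{A(m+1)-n/A}\int_S|q|\qquad\text{for all polynomials } q \text{ of degree at most } m .
$$
Here $A=D^{c(d)}$, so nothing depends on the coefficients of $P$ or on the size of $S$. The same holds on the hypersurface $\{P=0\}$, and for integrands with rational or square-root factors, which may be singular. This is Theorem 5.1.

The nesting, the resultants and the treatment of surfaces are taken from [19], and the underlying projection goes back to Collins [5]. Our univariate rule is different: it uses all the *complex* roots, and applies Gauss rules in a logarithmic variable.

The proof rests on an expansion of partial integrals in powers and logarithms. Expansions of this type are known qualitatively [13, 6, 4], on the cells given by preparation theorems [16]. We need one on annuli prescribed in advance by the ordinary discriminants, with terms controlled by the $L^1$ norm of the integrand. To obtain it we use ideas from the complex cells of Binyamini and Novikov [2]: zero-free functions are nearly monomial on wide annuli, and roots can be grouped by scale. We prove the versions that we need.

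Operations are counted in exact real arithmetic. We do not analyze rounding errors or optimize the exponent $c(d)$, and we report no numerical experiments.

The paper is organized as follows. Sections 2 and 3 describe the trimmed domain and the discrete problem. Section 4 defines robustness and exhibits two obstructions to it. The new rule is presented in Section 5 and analyzed in Section 6. Section 7 contains the error estimate for the fully discrete method. Auxiliary results are collected in the Appendix.

## 2. Isogeometric analysis on trimmed domains

### 2.1. Parametrization, mesh and approximation space

Let $\mathbf F:(0,1)^d\to\Omega_0$, $d\ge2$, be a fixed bi-Lipschitz spline map. Let $\Omega\subset\Omega_0$ be the trimmed domain, with Lipschitz boundary $\Gamma$. We take a shape-regular, quasi-uniform Bézier mesh of size $h$ that refines the mesh of $\mathbf F$.

We denote by $\mathcal M_h$ the physical elements that meet $\Omega$, and by $\mathcal G_h\subset\mathcal M_h$ those whose closure meets $\Gamma$. There are $O(h^{1-d})$ of the latter. The space $\widetilde V_h$ consists of the mapped splines of degree $p$, restricted to $\Omega$.

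**Assumption 2.1.** For each $K\in\mathcal G_h$, the set $\mathbf F^{-1}(\Gamma\cap\overline K)$ lies in the zero set of a given nonzero polynomial, whose degree is bounded independently of $K$ and $h$.

This holds when the trimming is done with finitely many NURBS curves or surfaces, in the parametric or the physical domain, since each rational patch has an implicit polynomial equation.

### 2.2. Pieces and integrands

**Definition 2.2.** Let $P$ be a nonzero square-free real polynomial in $d$ variables.

- A *volume piece* is a union of connected components of $\{x\in(0,1)^d: P(x)\ne0\}$.
- For $d\ge2$, a *surface piece* is a union of connected components of $\{x\in(0,1)^d: P(x)=0,\ \nabla P(x)\ne0\}$.

We write $d'$ for the dimension of a piece $S$, and $\int_S$ for the integral with respect to its $d'$-dimensional measure.

Pull $K\in\mathcal G_h$ back to the unit cube. Up to null sets, $K\cap\Omega$ becomes a volume piece and the part of $\Gamma$ inside $K$ becomes a surface piece. A part of $\Gamma$ lying in a face of $K$ is a volume piece in dimension $d-1$. It is described by the polynomials of the adjacent elements, after dividing out the equation of the face.

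**Definition 2.3.** Fix a nonzero real polynomial $T$, which for a surface piece is assumed nonzero almost everywhere on $S$. An integrand is *admissible of degree $m$* if
$$
\phi=q\,|r|^{-1/2},\qquad \int_S|\phi|<\infty ,
$$
where $q$ is a real polynomial of degree at most $m$ and $r$ is a real divisor of $T$.

For $T=1$ these are the polynomials. Other choices of $T$ account for Jacobians, NURBS weights and unit normals. Throughout, $D\ge2$ is a bound for the degrees of $P$ and $T$.

## 3. The isogeometric formulation

We consider $-\Delta u=f$ in $\Omega$, with $u=g_D$ on $\Gamma$. The method of [3] seeks $u_h\in\widetilde V_h$ such that $\overline a_h(u_h,v)=\ell_h(v)$ for all $v\in\widetilde V_h$, where
$$
\overline a_h(w,v)=\int_\Omega\nabla w\cdot\nabla v-\int_\Gamma\big(R_h(w)v+wR_h(v)\big)+\beta h^{-1}\int_\Gamma wv,
$$
$$
\ell_h(v)=\int_\Omega fv-\int_\Gamma g_DR_h(v)+\beta h^{-1}\int_\Gamma g_Dv .
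$$
On elements with a large enough fraction inside $\Omega$, $R_h(v)$ is the normal derivative of $v$. On the others it is the normal derivative of the polynomial obtained by $L^2$-projecting $v$ on a good neighbor, in the physical domain.

Put $\|v\|_{1,h}^2=\|\nabla v\|^2_{L^2(\Omega)}+h^{-1}\|v\|^2_{L^2(\Gamma)}$. We adopt the hypotheses of [3]: every bad element has a good neighbor, $|\Gamma\cap\overline K|\le Ch^{d-1}$, and $\beta$ is fixed and large enough. Then [3, Sections 5–7], for $v\in\widetilde V_h$ and independently of the cuts,
$$
h^{1/2}\|R_h(v)\|_{L^2(\Gamma)}\le C\|\nabla v\|_{L^2(\Omega)},\qquad \|v\|_{1,h}^2\le C\,\overline a_h(v,v),\qquad \|u-u_h\|_{1,h}\le Ch^p\|u\|_{H^{p+1}(\Omega)}. \tag{3.1}
$$
Our goal is to preserve these properties when the integrals are computed numerically.

## 4. Robustness

**Definition 4.1.** A quadrature procedure is *robust* if, for every piece $S$ and every $\varepsilon>0$, it returns a rule $\mathcal Q$ with positive weights and nodes in $S$ such that
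$$
\Big|\mathcal Q\phi-\int_S\phi\Big|\le\varepsilon\int_S|\phi| \tag{4.1}
$$
for all admissible $\phi$ of degree $m$, using a number of operations bounded in terms of $d$, $D$, $m$ and $\varepsilon$ only.

The first obstruction appears already for a re-entrant corner rounded by a conic. Call a procedure *algebraic* if each step is an arithmetic operation, a comparison, or the computation of the roots of a univariate polynomial. Finitely many stored real constants, such as tabulated nodes and weights, are allowed.

**Proposition 4.2.** Let $S_\eta=\{(x,y)\in(0,1)^2:xy<\eta\}$, $0<\eta<1$. If an algebraic procedure with a bounded number of steps returns an approximation $V(\eta)$ of $|S_\eta|$, then
$$
\liminf_{\eta\to0}\ \big|V(\eta)/|S_\eta|-1\big|\ge1 .
$$

*Proof.* The function $V$ is semialgebraic. Near $0$ it therefore vanishes identically, or is asymptotic to $c\eta^\alpha$ with $c\ne0$. Since $|S_\eta|=\eta(1+\log(1/\eta))$, the quotient $V(\eta)/|S_\eta|$ tends to $0$ or to $\pm\infty$. ∎

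Thus subdivision to a bounded depth, and nested rules with tabulated nodes on affinely mapped intervals, cannot be robust. The second obstruction is that real roots do not locate all the singularities. Consider
$$
S_{a,\eta}=\{(x,y)\in(0,1)^2:y^2<(x-a)^2+\eta^2\},\qquad \tfrac14\le a\le\tfrac34,\quad 0<\eta<\tfrac14 .
$$
Over $[0,1]$ its curved boundary has no vertical tangent and does not meet the horizontal sides. A nested scheme with height direction $y$ that splits only at real roots therefore applies one fixed outer rule on $[0,1]$.

**Proposition 4.3.** If the inner integral is exact and the outer rule has $N$ nodes, the supremum over $(a,\eta)$ of the error in $|S_{a,\eta}|$ is at least $1/(32(N+1)^2)$.

*Proof.* As $\eta\to0$, the inner integral tends uniformly to $|x-a|$. Let $\delta=1/(4(N+1))$. Some interval $(a-\delta,a+\delta)\subset[\frac14,\frac34]$ contains no node. The function $|x-a+\delta|-2|x-a|+|x-a-\delta|$ vanishes at all nodes and has integral $2\delta^2$. Hence one of the three absolute values is integrated with error at least $\delta^2/2$. ∎

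## 5. A new quadrature technique

### 5.1. The univariate rule

Let $Z\subset\mathbb C$ be a finite set containing $0$ and $1$, and let $n\ge2$. We define a rule $\mathcal Q_n[Z]$ on $(0,1)$ in three steps.

1. Cut $[0,1]$ at the real parts of the points of $Z$, and then bisect each resulting interval. Each half has the form $\{x_0\pm\varrho:0<\varrho<H\}$, with a fixed sign and $x_0\in\operatorname{Re}Z$.
2. Cut each half at the values $\varrho=|z-x_0|$, $z\in Z$, and substitute $\varrho=e^\sigma$. This gives intervals $(\sigma_-,\sigma_+)$, called *zones*. The first has $\sigma_-=-\infty$.
3. Cut a zone of length $L\le\infty$ at distance $2^i$ from each finite endpoint, for all integers $i\ge0$ with $2^i\le n$ and $2^i<L/2$. On each bounded *panel* so obtained, use the $n$-point Gauss–Legendre rule in $\sigma$, with the Jacobian $e^\sigma$. Discard unbounded panels.

The weights are positive, the nodes avoid $Z$, and there are $O(|Z|^2n\log n)$ of them. By construction,
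$$
\operatorname{dist}(x_0\pm\varrho,Z)\ge\varrho\quad(0<\varrho\le H),\qquad Z\cap\{e^{\sigma_-}<|z-x_0|<e^{\sigma_+}\}=\emptyset . \tag{5.1}
$$
A panel of length $\Lambda$, at distance $\delta$ from the finite endpoints of its zone, satisfies
$$
\Lambda\le2\max(1,\delta)\ \text{ and }\ \delta\le n,\qquad\text{or}\qquad\delta>n/2 . \tag{5.2}
$$

### 5.2. The multivariate rule

Let $W=1$ for a volume piece and $W=|\nabla P|^2$ for a surface piece. Writing sqf for the square-free part, define
$$
P_d=\operatorname{sqf}\Big(P\,T\,W\prod_{i=1}^dx_i(1-x_i)\Big),\qquad P_{j-1}=\operatorname{sqf}\operatorname{Res}_{x_j}(P_j,\partial_jP_j),\quad j=d,\dots,2,
$$
and $P_0=1$. Each $P_j$ is a nonzero polynomial in $x_1,\dots,x_j$, of degree at most $D^{c(d)}$, and is divisible by $x_i(1-x_i)$ for $i\le j$. If $x'\in\mathbb C^{j-1}$ and $P_{j-1}(x')\ne0$, then $P_j(x',\cdot)$ has a nonzero leading coefficient and simple roots. We call its set of roots $Z(x')$.

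We generate nodes one coordinate at a time. Given $x'=(x_1,\dots,x_{j-1})$, we take $x_j$ from the rule $\mathcal Q_n[Z(x')]$ and multiply the weights. Then $P_j(x',x_j)\neq0$, so the process can continue.

- For a volume piece we go up to $j=d$ and keep the nodes that lie in $S$.
- For a surface piece we stop at $j=d-1$. We lift each node to all points of $S$ above it, and multiply its weight by $|\mathbf n_d|>0$, where $\mathbf n=\nabla P/|\nabla P|$. This approximates $\int_S\phi\,\mathbf n_d^2$. We repeat the construction with each coordinate in the role of $x_d$ and add the $d$ rules.

We call the result $\mathcal Q_n$. An *operation* is an algebraic step as in Section 4, an evaluation of $\exp$ or $\log$, or a test of whether a point lies in $S$. The $n$-point Gauss–Legendre rule is regarded as given.

**Theorem 5.1.** There is $c=c(d)$ such that the following holds with $A=D^c$. For every piece $S$, every $n\ge A$, and every admissible $\phi$ of degree $m\ge0$,
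$$
\Big|\mathcal Q_n\phi-\int_S\phi\Big|\le e^{A(m+1)-n/A}\int_S|\phi| . \tag{5.3}
$$
The rule has positive weights and nodes in $S$. Its number of nodes, and the number of operations needed to compute it, are at most $A(n\log n)^{d'}$.

In particular the procedure is robust: (4.1) holds for $n\ge A^2(m+1)+A\log(1/\varepsilon)$, $0<\varepsilon<1$.

**Remark 5.2.** On volume pieces the growth in $m$ is optimal up to logarithms. If a rule has fewer than $\binom{\lfloor m/2\rfloor+d}{d}$ nodes, the square of a nonzero polynomial of degree $\lfloor m/2\rfloor$ vanishes at all of them, and (4.1) fails for every $\varepsilon<1$. Also, by Carathéodory's theorem, $\mathcal Q_n$ can be pruned to at most as many nodes as the dimension of a given space of integrands, keeping positivity and (5.3) on that space.

**Remark 5.3.** Singular integrands are allowed. Take two trimmed polynomial surface patches $\mathbf F_1,\mathbf F_2$, with normal vectors $N_i=\partial_1\mathbf F_i\times\partial_2\mathbf F_i$. A Galerkin entry of the Laplace single layer operator is an admissible integral over a volume piece with $d=4$ and
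$$
T=|\mathbf F_1(x)-\mathbf F_2(y)|^2\,|N_1(x)|^2\,|N_2(y)|^2 .
$$
Hence (5.3) holds uniformly in the shape, the trimming and the mutual distance of the patches.

## 6. Properties of the quadrature rule

In this section and in the Appendix, $C$ depends only on $d$. A quantity is *moderate* if it is at most $(\nu D)^{C}$, where $\nu\ge2$ is the complexity defined below.

### 6.1. Functions of bounded complexity

Let $0\le l\le d$, and let $U\subset\mathbb R^l$ be open and convex. For $l=0$, $U$ is a point and integration over it is evaluation. For $B\ge1$ put
$$
X=\{(t,\sigma)\in\mathbb C\times\mathbb C^l:|t|<1,\ \operatorname{Re}\sigma\in U\},\qquad U_B=\{\sigma:\sigma+[-B,B]^l\subset U\},
$$
$$
X_B=\{(t,\sigma):|t|<1/B,\ \operatorname{Re}\sigma\in U_B\}.
$$
A holomorphic function on $X$ is *real* if it is real at real points. A *slice* is an open disc in $X$, of radius at most $1$, along which only one of the $l+1$ variables varies.

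**Definition 6.1.** A tuple $\Theta$ of holomorphic functions on $X$ has *complexity at most $\nu$* if:

1. for some positive integer $k\le\nu$, it has period $2\pi\mathrm ik$ in each $\sigma_i$;
2. for every $m\ge1$, every polynomial of degree at most $m$ in $(t,e^{\sigma_1},\dots,e^{\sigma_l},\Theta)$ has at most $\nu m$ zeros on each slice, counted with multiplicity, unless it vanishes identically there.

The complexity does not increase if we restrict to $X_B$ and rescale $t$, or if we add a further variable $\sigma_{l+1}$. By Lemma A.1 it stays moderate when we adjoin a bounded number of functions of the following kinds:

- a root of a polynomial equation of moderate degree, with zero-free leading coefficient and simple roots;
- in particular, a polynomial expression of moderate degree and, if it is zero-free, its reciprocal or square root;
- a monomial $e^{\alpha\cdot\sigma}$, where $\alpha$ is a rational vector of moderate size and denominator.

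### 6.2. Decomposition of a fiber

The next lemma divides the fibers over a complex base into annuli and punctured discs, which stay away from the roots by a prescribed margin.

**Lemma 6.2.** Let $1\le j<d$. Let $\gamma:X\to\mathbb C^j$ be part of a real tuple $\Theta$ of complexity at most $\nu$, and suppose that $P_j\circ\gamma$ has no zeros. There is a moderate $\nu_1$ with the following property. For every $B_1\ge1$, if $B_2=\nu_1B_1$ and $U_{B_2}\neq\emptyset$, there are at most $e^{B_2}$ quadruples $(\xi,v,\rho_-,\rho_+)$ such that:

1. $\xi$ and $v$ are real holomorphic on $X_{B_2}$, $v$ has no zeros, and $(\Theta,\xi,v)$ has complexity at most $\nu_1$.
2. $\rho_-<\rho_+$ are affine functions on $U_{B_2}$, where $\rho_-\equiv-\infty$ is allowed. Their gradients are rational, with denominator and $\ell^1$ norm at most $\nu_1$.
3. At each real point of $X_{B_2}$, the intervals $\{\xi+ve^\tau:\rho_-<\tau<\rho_+\}$ partition $(0,1)$ up to finitely many points.
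4. On $X_{B_2}$ we have $P_{j+1}(\gamma,\xi+ve^\tau)\ne0$ for all complex $\tau$ with $\rho_-(\operatorname{Re}\sigma)-B_1<\operatorname{Re}\tau<\rho_+(\operatorname{Re}\sigma)+B_1$.

*Proof.* Put $\kappa=1/200$ and $M=3B_1+12$. The roots $y_a$ of $P_{j+1}(\gamma,\cdot)$ are holomorphic and pairwise distinct everywhere on $X$. They include the constants $0$ and $1$. Define $a^*$ by $y_{a^*}(\zeta)=\overline{y_a(\bar\zeta)}$. Then $c_a=(y_a+y_{a^*})/2$ is real, and at a real point $y_a$ is real if and only if $a=a^*$. Fix $\sigma^0\in U_{B_2}$, and mark values at $(0,\sigma^0)$ by the superscript $0$.

*Step 1: differences of roots.* By Lemma A.3(b) there is a moderate $B'$ such that, on $X_{B'}$ and for $a\ne b$,
$$
y_b-y_a=(y_b^0-y_a^0)\,e^{\alpha_{ab}\cdot(\sigma-\sigma^0)}(1+\theta_{ab}),\qquad|\theta_{ab}|\le\kappa . \tag{6.1}
$$
Here $\alpha_{ab}$ is rational, with moderate size and denominator. For real $\sigma$ let $m_{ab}(\sigma)=|y_b^0-y_a^0|\,e^{\alpha_{ab}\cdot(\sigma-\sigma^0)}$. We claim that, for $\nu_1$ large enough,
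$$
\alpha_{ab}\ne\alpha_{ae}\ \Longrightarrow\ m_{ab}/m_{ae}\le e^{-M}\text{ on all of }U_{B_2},\ \text{ or }\ m_{ab}/m_{ae}\ge e^{M}\text{ on all of }U_{B_2}. \tag{6.2}
$$
Suppose $m_{ab}\le m_{ae}/2$ at some $\sigma'\in U_{B'}$. On $\{t=0,\ \operatorname{Re}\sigma=\sigma'\}$ the quotient $(y_e-y_b)/(y_e-y_a)$ then lies in the right half-plane, so $\alpha_{be}=\alpha_{ae}$. Likewise, $m_{ae}\le m_{ab}/2$ at some point gives $\alpha_{be}=\alpha_{ab}$.

These cannot both occur, so we may assume that $\log(m_{ab}/m_{ae})<\log2$ on $U_{B'}$. This function is affine, and one of its partial derivatives has modulus at least $1/k'$, with $k'$ moderate. Hence it is at most $-M$ on $U_{B'+k'(M+1)}$, which proves (6.2).

*Step 2: centers.* Go through the roots with $\operatorname{Im}y_b^0\ge0$ in order of increasing imaginary part. Keep $b$ unless some root $a$ already kept satisfies $|c_a^0-c_b^0|\le\operatorname{Im}y_b^0$. All real roots are kept, and two kept roots satisfy
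$$
|c_a^0-c_{a'}^0|>\max(\operatorname{Im}y_a^0,\operatorname{Im}y_{a'}^0).
$$
If $b$ is rejected because of $a$, then $|x-y_a^0|\le3|x-y_b^0|$ for all real $x$. If $c_a^0$ is a kept center nearest to $x$ and $e$ is another kept root, then $|x-y_a^0|\le|x-c_a^0|+|c_a^0-c_e^0|\le3|x-y_e^0|$. For such $x$, therefore,
$$
|x-y_a^0|\le9|x-y_b^0|\qquad\text{for every root }b. \tag{6.3}
$$

Let $c_a^0$ and $c_{a'}^0$ be consecutive kept centers in $[0,1]$. It suffices to decompose the interval from $c_a$ to $(c_a+c_{a'})/2$. By reflection we may assume $2H:=c_{a'}^0-c_a^0>0$. The distances from $y_a^0$ to $y^0_{a^*}$, $y^0_{a'}$ and $y^0_{a'^*}$ are at most $4H$, $4H$ and $6H$, and the last two are at least $2H$.

*Step 3: scales.* Sort the roots $b\ne a$ by $|y_b^0-y_a^0|$. Start a new group whenever two consecutive distances have ratio at least $e^M$. By (6.2), the exponent $\alpha_{ab}$ has a single value $\alpha_g$ on group $g$.

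Put $E_g=e^{\alpha_g\cdot(\sigma-\sigma^0)}$, and let $\delta_g^-$ and $\delta_g^+$ be the least and greatest distance in group $g$. With $N=\deg P_{j+1}$, and using (6.2) again,
$$
\delta_g^+\le e^{NM}\delta_g^-,\qquad \delta_g^+|E_g|\le e^{-M}\delta_{g+1}^-|E_{g+1}|\quad\text{on }X_{B_2}. \tag{6.4}
$$
Let $g_1$ be the group of $a'$, which also contains $a'^*$. Let $g_0$ be the group of $a^*$ if $a^*\ne a$, and $g_0=1$ otherwise. Then $g_0\le g_1$.

For a given $g$, and for $b$ equal to $a$ or in a group $\le g$, (6.1) and (6.4) give
$$
\epsilon_b:=\frac{y_b-y_a}{E_g}-(y_b^0-y_a^0),\qquad|\epsilon_b|\le\kappa|y_b^0-y_a^0|+3e^{-M}\delta_g^- . \tag{6.5}
$$
Define $v=(c_{a'}-c_a)/(2HE_{g_1})$. Taking $g=g_1$ in (6.5), we have $4H(v-1)=\epsilon_{a'}+\epsilon_{a'^*}-\epsilon_{a^*}$. Hence $|v-1|\le4\kappa$.

For $g_0\le g\le g_1$ let $\varrho_g^-=e^{-M/3}\delta_g^-$ and $\varrho_g^+=e^{M/3}\delta_g^+$, with two exceptions: $\varrho_{g_1}^+=H$, and $\varrho_{g_0}^-=0$ if $a\ne a^*$. Then $0\le\varrho_{g_0}^-<\varrho_{g_0}^+<\dots<\varrho_{g_1}^-<\varrho_{g_1}^+=H$.

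*Step 4: between two scales.* For $g_0\le g<g_1$ take
$$
\xi=c_a,\qquad e^{\rho_-}=\varrho_g^+E_g,\qquad e^{\rho_+}=\varrho_{g+1}^-E_{g+1}.
$$
If $a=a^*$, also take $g=0$, with $\rho_-=-\infty$. Evaluate $\rho_\pm$ at $\operatorname{Re}\sigma$. By (6.1) and (6.4), $y_a$ and the roots in groups $\le g$ lie within $2e^{\rho_--M/3}$ of $c_a$. All other roots are at distance at least $\frac12e^{\rho_++M/3}$ from $c_a$. Since $M/3=B_1+4$, property 4 holds.

*Step 5: within one scale.* Let $g_0\le g\le g_1$ and $\varrho\in[\varrho_g^-,\varrho_g^+]$. Put
$$
\xi_\varrho=c_a+v\varrho E_g,\qquad x=c_a^0+\varrho,\qquad\Delta=|x-y_a^0|.
$$
Then $e^{-M/3}\delta_g^-\le\Delta\le2e^{M/3}\delta_g^+$. In particular $3e^{-M}\delta_g^-\le\kappa\Delta$. For $b$ equal to $a$ or in a group $\le g$,
$$
\frac{\xi_\varrho-y_b}{E_g}=(x-y_b^0)+\tfrac12\epsilon_{a^*}+(v-1)\varrho-\epsilon_b .
$$
By (6.5) and (6.3), the last three terms have total modulus at most $\kappa|x-y_b^0|+8\kappa\Delta\le\frac12|x-y_b^0|$. For $b$ in a later group, $|y_b-y_a|\ge\frac12e^M\delta_g^+|E_g|$, whereas $|\xi_\varrho-y_a|\le2\Delta|E_g|$. So for every root
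$$
|\xi_\varrho-y_b|\ge\tfrac1{18}\Delta|E_g|\ge\tfrac1{18}e^{-M/3}\delta_g^-|E_g| .
$$
Divide $[\varrho_g^-,\varrho_g^+]$ into equal steps of length $\varsigma\le\frac1{40}e^{-M/3-B_1}\delta_g^-$. By (6.4), at most $1+40e^{(N+1)M+B_1}$ steps are needed. For the step starting at $\varrho$ take
$$
\xi=\xi_\varrho,\qquad\rho_-=-\infty,\qquad e^{\rho_+}=\varsigma E_g .
$$
Property 4 follows from the lower bound just proved.

At real points $v>0$, and the intervals of Steps 4 and 5 follow one another from $c_a$ to $c_a+vHE_{g_1}=(c_a+c_{a'})/2$. This gives property 3, and their total number is at most $e^{B_2}$ for a moderate $\nu_1$. Each pair $(\xi,v)$ is built from at most four roots and two monomials. Its complexity is therefore moderate independently of $B_1$. Properties 1 and 2 follow. ∎

### 6.3. Expansion of the partial integrals

Fix a piece $S$ and an admissible $\phi$ of degree $m$. For a volume piece let $\Phi_d=\phi$ on $S$, and $\Phi_d=0$ elsewhere. For a surface piece let
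$$
\Phi_{d-1}(x')=\sum_{y:\,(x',y)\in S}(\phi\,|\mathbf n_d|)(x',y).
$$
In both cases set $\Phi_{d'}=0$ where $P_{d'}=0$. Define $\Psi_{d'}$ in the same way from $|\phi|$.

For $0\le j<d'$, let $\Psi_j(x_1,\dots,x_j)\in[0,\infty]$ be the integral of $\Psi_{d'}$ over the remaining variables. Define $\Phi_j$ likewise wherever $\Psi_j$ is finite. Thus $\Phi_0=\int_S\phi$ for a volume piece, and $\Phi_0=\int_S\phi\,\mathbf n_d^2$ for a surface piece, by the area formula.

A *series of type $(B,e)$* is a countable sum $\mathcal S$ of terms $t^i\pi(\sigma)e^{\alpha\cdot\sigma}$. In each term $i\ge0$, $\pi$ is a real polynomial of degree at most $e$, and $\alpha$ is a rational vector with denominator at most $B$. Its *majorant* is
$$
[\mathcal S](\sigma)=\sum B^{-i}|\pi(\sigma)|\,e^{\alpha\cdot\sigma}.
$$

**Proposition 6.3.** Let $1\le j\le d'$ and $l\le j$. Let $\gamma:X\to\mathbb C^j$ and $w:X\to\mathbb C$ form a real tuple of complexity at most $\nu$, with $w>0$ at real points. Suppose that $P_j\circ\gamma$ has no zeros, and that $\mu=w\,\Psi_j\circ\gamma$ is integrable on $(-1,1)\times U'$ for each compact $U'\subset U$.

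Then there are a moderate $B$, depending only on $\nu$, $D$ and $d$, and series $\mathcal S,\mathcal S^+$ of type $(B,d'-j)$ such that
$$
\mu\le\mathcal S^+\quad\text{and}\quad w\,\Phi_j\circ\gamma=\mathcal S\qquad\text{at the real points of }X_B,
$$
and
$$
[\mathcal S](\sigma)+[\mathcal S^+](\sigma)\le e^{B(m+1)}\int_{-1}^1\int_{\sigma+[-B,B]^l}\mu\qquad(\sigma\in U_B). \tag{6.6}
$$

*Proof.* The conclusion persists when $B$ is increased, and is void if $U_B$ is empty. We use descending induction on $j$.

*The case $j=d$, for a volume piece.* The real image of $\gamma$ is connected and avoids $\{P_d=0\}$. So it is disjoint from $S$, in which case we take both series to be zero, or it lies in $S$. In the latter case $w\,\Phi_d\circ\gamma$ is the restriction of the real holomorphic function
$$
\psi=w\,q(\gamma)\,(\pm r(\gamma))^{-1/2}.
$$
This is a polynomial of degree at most $m+2$ in a tuple of moderate complexity. Let $\mathcal S=\sum c_{i\alpha}t^ie^{\alpha\cdot\sigma}$ be its Laurent expansion, and put $\mathcal S^+=\sum|c_{i\alpha}|4^{-i}e^{\alpha\cdot\sigma}$. Lemma A.3(a) gives (6.6).

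*The case $j=d-1$, for a surface piece.* Let $y_a$ be a root of $P_d(\gamma,\cdot)$ such that $(\gamma,y_a)\in S$ at some real point. The roots are simple, so at each point of $X$ exactly one real irreducible factor of $P_d$ vanishes at $(\gamma,y_a)$. By connectedness it is always the same factor $P_*$.

This factor divides $P$. It divides neither $W$, which is positive on $S$, nor $T$, which is nonzero almost everywhere on $S$. Hence $rW$ has no zero on $(\gamma,y_a)$. Neither do $\partial_dP$ and the factors $x_i(1-x_i)$. In particular $(\gamma,y_a)\in S$ at all real points. The contribution of this root to $w\,\Phi_{d-1}\circ\gamma$ is
$$
\pm w\,\big(q\,\partial_dP\,(\pm rW)^{-1/2}\big)(\gamma,y_a),
$$
with constant signs. We apply Lemma A.3(a) as before and sum over $a$.

*The step from $j+1$ to $j$.* Apply Lemma 6.2 to $\Theta=(\gamma,w)$, with $B_1$ to be chosen. For each quadruple define
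$$
\widetilde U=\{(\sigma,\tau):\sigma\in U_{B_2},\ \rho_-(\sigma)-B_1<\tau<\rho_+(\sigma)+B_1\},\qquad\tilde t=B_2t,
$$
$$
\tilde\gamma=(\gamma,\ \xi+ve^\tau),\qquad\tilde w=\pm wve^\tau,
$$
with the sign that makes $\tilde w$ positive. The set $\widetilde U$ is convex, and $P_{j+1}\circ\tilde\gamma$ has no zeros. With $\tilde\mu=\tilde w\,\Psi_{j+1}\circ\tilde\gamma$, a change of variable gives
$$
\int_{\rho_--B_1}^{\rho_++B_1}\tilde\mu(\tilde t,\sigma,\tau)\,d\tau\le\mu(t,\sigma). \tag{6.7}
$$
So the induction hypothesis applies. It gives series $\widetilde{\mathcal S},\widetilde{\mathcal S}^+$ and a moderate $\widetilde B$. The complexity of $(\tilde\gamma,\tilde w)$ is bounded independently of $B_1$, and hence so is $\widetilde B$.

We now choose $B_1=(\nu_1+1)\widetilde B+2$. Then $(\sigma,\tau)\in\widetilde U_{\widetilde B}$ whenever $\sigma\in U_{B_2+\widetilde B}$ and $\rho_--1\le\tau\le\rho_++1$. For these $\sigma$, (6.6) and (6.7) yield
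$$
\int_{\rho_--1}^{\rho_++1}\big([\widetilde{\mathcal S}]+[\widetilde{\mathcal S}^+]\big)\,d\tau\le2\widetilde BB_2\,e^{\widetilde B(m+1)}\int_{-1}^1\int_{\sigma+[-\widetilde B,\widetilde B]^l}\mu<\infty . \tag{6.8}
$$

Define $\mathcal S$ and $\mathcal S^+$ by integrating $\widetilde{\mathcal S}$ and $\widetilde{\mathcal S}^+$ term by term over $(\rho_-,\rho_+)$, and summing over the quadruples. Property 3 of Lemma 6.2 gives $\mu\le\mathcal S^+$ and $w\,\Phi_j\circ\gamma=\mathcal S$. It remains to examine the integral of one term $\tilde t^{\,i}\pi(\sigma,\tau)e^{\alpha\cdot\sigma+\lambda\tau}$. If $\rho_-=-\infty$, then (6.8) forces $\pi=0$ unless $\lambda>0$.

If $\lambda=0$, we obtain one term with exponent $\alpha$. Its polynomial has degree higher by at most one, and its modulus is at most the integral of the modulus.

If $\lambda\ne0$, then $|\lambda|\ge1/\widetilde B$. A primitive of $\pi e^{\lambda\tau}$ is $\Pi e^{\lambda\tau}$, where
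$$
\Pi=\sum_{s<d}(-1)^s\lambda^{-s-1}\partial_\tau^s\pi .
$$
Each finite endpoint $\rho$ therefore gives one term, with exponent $\alpha+\lambda\nabla\rho$ and denominator at most $\widetilde B\nu_1$. Use the equivalence of norms for polynomials on the unit interval next to $\rho$ where $e^{\lambda\tau}\ge e^{\lambda\rho}$. This gives
$$
|\Pi(\sigma,\rho)|\,e^{\lambda\rho}\le C\widetilde B^{\,d}\int_{\rho-1}^{\rho+1}|\pi(\sigma,\tau)|\,e^{\lambda\tau}\,d\tau .
$$

Consequently, for $B\ge B_2\widetilde B$, the contribution of each quadruple to $[\mathcal S]+[\mathcal S^+]$ is at most $C\widetilde B^{\,d}$ times the left side of (6.8). There are at most $e^{B_2}$ quadruples, so (6.6) holds with a moderate $B$. ∎

### 6.4. Accuracy of the rule

**Lemma 6.4.** There is $A_0\le D^C$ with the following property. Let $n\ge A_0$ and $1\le j\le d'$. Let $x'\in(0,1)^{j-1}$ satisfy $P_{j-1}(x')\ne0$ and $\Psi_{j-1}(x')<\infty$. Then $\mathcal Q=\mathcal Q_n[Z(x')]$ satisfies
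$$
|\mathcal Q\,\Phi_j(x',\cdot)-\Phi_{j-1}(x')|\le e^{A_0(m+1)-n/A_0}\,\Psi_{j-1}(x'),\qquad\mathcal Q\,\Psi_j(x',\cdot)\le e^{A_0(m+1)}\,\Psi_{j-1}(x').
$$

*Proof.* Let $B$ be the constant of Proposition 6.3 for $\nu=2$, and assume $n\ge16B+d$. Put $\mathcal E=e^{B(m+1)}\Psi_{j-1}(x')$. On a fixed zone the rule is applied to
$$
\varphi(\sigma)=e^\sigma\Phi_j(x',x_0\pm e^\sigma),\qquad\varphi^+(\sigma)=e^\sigma\Psi_j(x',x_0\pm e^\sigma).
$$
We consider a panel with $\Lambda$ and $\delta$ as in (5.2).

*Panels with $\delta<8B$.* Here $\Lambda\le16B$. For $\varrho=e^\sigma$ with $\sigma$ in the panel, apply Proposition 6.3 with
$$
l=0,\qquad\gamma(t)=(x',x_0\pm\varrho(1+t)),\qquad w=\varrho .
$$
This is allowed by (5.1). It shows that $\varphi^+\le\mathcal E$ on the panel. It also shows that $\varphi$ extends holomorphically to distance $1/(2B)$ from the panel, with bound $2\mathcal E$. By Lemma A.4, the error for $\varphi$ is at most $CB^3e^{-n/(CB^2)}\mathcal E$. The quadrature sum for $\varphi^+$ is at most $16B\mathcal E$.

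*Panels with $\delta\ge8B$.* Apply Proposition 6.3 with
$$
l=1,\qquad U=(\sigma_-,\sigma_+),\qquad\gamma=(x',x_0\pm e^\sigma),\qquad w=e^\sigma,
$$
which is again allowed by (5.1), and set $t=0$. On $U_B$, both $\varphi$ and an upper bound for $\varphi^+$ are sums of terms $\psi=\pi(\sigma)e^{\lambda\sigma}$, with $\deg\pi<d$ and either $\lambda=0$ or $|\lambda|\ge1/B$. Integrating (6.6) gives
$$
\sum\|\psi\|\le4B\mathcal E,\qquad\|\psi\|:=\|\psi\|_{L^1(U_B)} . \tag{6.9}
$$

A term with $\lambda=0$ is integrated exactly on bounded panels. If the zone is unbounded, such a term vanishes by (6.9).

Let $\lambda<0$ and $\psi\ne0$. Then $\sigma_-$ is finite by (6.9). Put $s=\sigma-\sigma_--B$. Bounding the polynomial factor by its integral over $0<s<1$, we find
$$
|\psi|\le C|s|^de^{-(\operatorname{Re}s-1)/B}\|\psi\|\le CB^de^{-\operatorname{Re}s/(2B)}\|\psi\|\qquad(\operatorname{Re}s\ge2,\ |\operatorname{Im}s|\le\operatorname{Re}s). \tag{6.10}
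$$
In the first case of (5.2), this bound holds up to distance $\delta/4$ from the panel. Lemma A.4 then gives an error of at most $CB^dn\,e^{-n/C}\|\psi\|$.

In the second case, $s\ge n/4$ on the panel. The integral of $|\psi|$ over it is at most $CB^{d+1}e^{-n/(8B)}\|\psi\|$. The Gauss weights sum to $\Lambda$, and the nodes are at distance at least $\Lambda/(Cn^2)$ from the endpoints. So the quadrature sum of $|\psi|$ is at most
$$
CB^de^{-n/(8B)}\,\Lambda e^{-\Lambda/(CBn^2)}\,\|\psi\|\le CB^{d+1}n^2e^{-n/(8B)}\|\psi\| .
$$
This bound does not depend on $\Lambda$.

Terms with $\lambda>0$ are treated in the same way, starting from $\sigma_+$. On a discarded panel only the bound for the integral is needed.

We now sum over the terms, using (6.9), and over the at most $D^C\log n$ panels. Powers of $n$ are absorbed by the exponential, and both estimates follow. ∎

*Proof of Theorem 5.1.* Write $\mathcal Q^{(j)}$ for the rule in the variable $x_j$. The error of the nested rule telescopes:
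$$
\mathcal Q^{(1)}\cdots\mathcal Q^{(d')}\Phi_{d'}-\Phi_0=\sum_{j=1}^{d'}\mathcal Q^{(1)}\cdots\mathcal Q^{(j-1)}\big(\mathcal Q^{(j)}\Phi_j-\Phi_{j-1}\big).
$$
Since $\Psi_0<\infty$, the second estimate of Lemma 6.4 shows inductively that $\Psi_{j-1}$ is finite at all nodes. By positivity of the weights and both estimates of that lemma, the $j$-th summand has modulus at most $e^{jA_0(m+1)-n/A_0}\Psi_0$. This proves (5.3) for a volume piece. For a surface piece we add the estimates for the $d$ directions, using $\sum_i\mathbf n_i^2=1$.

For fixed $d$, the resultants and square-free parts cost $D^C$ arithmetic operations and comparisons. Each univariate rule needs the roots of one polynomial and $D^Cn\log n$ further operations, and has at most that many nodes. The counts follow by nesting. ∎

## 7. A priori error estimate

For $K\in\mathcal M_h$ let $\mathbf F_K$ be the polynomial map from the unit cube onto $K$, and let $J=\det D\mathbf F_K$. On elements outside $\mathcal G_h$ we use a tensor Gauss rule of fixed, sufficiently high order, depending on $p$ and on the degree of $\mathbf F$.

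On $K\in\mathcal G_h$ we use $\mathcal Q_n$, with $T=J^2$ for the volume. For the boundary we take
$$
T=J^4|N|^2W,\qquad N=\operatorname{cof}(D\mathbf F_K)\nabla P,\qquad W=|\nabla P|^2 .
$$
On a face of the cube, $\nabla P$ is replaced by the normal of the face. We denote the resulting forms by $\overline a_h^{\mathcal Q}$ and $\ell_h^{\mathcal Q}$.

**Theorem 7.1.** Suppose that Assumption 2.1 and the hypotheses of Section 3 hold. Let $f\in C^p(\overline{\Omega}_0)$, $g_D\in C^{p+1}(\overline{\Omega}_0)$ and $u\in H^{p+1}(\Omega)$. There are constants $c_0$, $h_0$ and $C$, independent of how $\Gamma$ cuts the mesh, such that for $h\le h_0$ and $n=\lceil c_0|\log h|\rceil$,
$$
|\overline a_h^{\mathcal Q}(w,v)-\overline a_h(w,v)|\le Ch^{p+1}\|w\|_{1,h}\|v\|_{1,h}\qquad\forall\,w,v\in\widetilde V_h . \tag{7.1}
$$
The fully discrete problem has a unique solution $u_h^{\mathcal Q}$, and
$$
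\|u-u_h^{\mathcal Q}\|_{1,h}\le Ch^p\big(\|u\|_{H^{p+1}(\Omega)}+\|f\|_{C^p}+\|g_D\|_{C^{p+1}}\big).
$$
The assembly takes $O(h^{-d})$ operations.

*Proof.* The pull-back of $J\nabla v$ is a polynomial. The physical unit normal is $\pm N/|N|$, and the surface element is $|N|W^{-1/2}$ times the reference one. Hence the densities
$$
\nabla w\cdot\nabla v\,dx,\qquad wv\,dx,\qquad wv\,dS,\qquad R_h(v)w\,dS,\qquad R_h(v)^2\,dS
$$
pull back to $q|r|^{-1/2}$, with $q$ of bounded degree and $r$ equal to $J^2$, $1$, $|N|^2W$, $J^2W$ and $J^4|N|^2W$, respectively. The signs are constant on each connected component, and we apply Theorem 5.1 to each component. For $c_0$ large, (4.1) then holds for all these integrands with $\varepsilon=h^{p+1}$.

By the Cauchy–Schwarz inequality, the error in each term of $\overline a_h$ on $K\in\mathcal G_h$ is at most $h^{p+1}$ times the product of the $L^2$ norms of its two factors. These norms are taken on $K\cap\Omega$ or on the part of $\Gamma$ belonging to $K$.

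On the other elements, replace the smooth coefficient of the pulled-back form by its Taylor polynomial of degree $p$. The relative change is $O(h^{p+1})$, and the Gauss rule is positive and exact for the modified form. Summing and using (3.1) gives (7.1). In particular $\overline a_h^{\mathcal Q}$ is uniformly coercive for $h\le h_0$.

For the right-hand side, put $\mathcal D=\|f\|_{C^p}+\|g_D\|_{C^{p+1}}$. On each element, split the pull-backs of $f$ and $g_D$ into Taylor polynomials and remainders, bounded by $Ch^p\mathcal D$ and $Ch^{p+1}\mathcal D$ respectively. The polynomial parts are treated as above. For a remainder $\rho$, positivity gives
$$
|\mathcal Q(\rho v)|\le\|\rho\|_\infty\,\mathcal Q(1)^{1/2}\mathcal Q(v^2)^{1/2}\le2\|\rho\|_\infty|K\cap\Omega|^{1/2}\|v\|_{L^2(K\cap\Omega)},
$$
where $\mathcal Q$ denotes the rule in physical coordinates. The same argument applies on $\Gamma$, with $v$ or $R_h(v)$. With Friedrichs' inequality and (3.1),
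$$
|\ell_h^{\mathcal Q}(v)-\ell_h(v)|\le C\mathcal D\Big(h^p\|v\|_{L^2(\Omega)}+h^{p+1}\|R_h(v)\|_{L^2(\Gamma)}+h^{p}\|v\|_{L^2(\Gamma)}\Big)\le C\mathcal Dh^p\|v\|_{1,h}.
$$

Coercivity of $\overline a_h$ gives $\|u_h\|_{1,h}\le Ch^{-1/2}\mathcal D$. For $e=u_h^{\mathcal Q}-u_h$ we obtain
$$
\|e\|_{1,h}^2\le C\,\overline a_h^{\mathcal Q}(e,e)=C\Big((\ell_h^{\mathcal Q}-\ell_h)(e)+(\overline a_h-\overline a_h^{\mathcal Q})(u_h,e)\Big)\le C\mathcal Dh^p\|e\|_{1,h}.
$$
The error estimate now follows from (3.1). Finally, the elements of $\mathcal G_h$ cost $O(h^{1-d}(n\log n)^d)=o(h^{-d})$ operations in total, and every other element costs $O(1)$. ∎

**Remark 7.2.** By (7.1) and (3.1), the computed and exact stiffness matrices are spectrally equivalent with constants $1\pm Ch^{p+1}$. This holds on the full trimmed space, however small the supports of the B-splines are. Any condition number bound for a preconditioner of the exact matrix therefore carries over to the computed one.

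## Appendix A. Auxiliary theoretical results

**Lemma A.1.** Let $\Theta$ have complexity at most $\nu$. Let $\Pi$ be a polynomial of degree at most $\delta$ in $(t,e^{\sigma_1},\dots,e^{\sigma_l},\Theta,y)$. Suppose that, at every point of $X$, its leading coefficient in $y$ is nonzero and its roots in $y$ are simple. Then the roots $y_a$ are holomorphic on $X$, and each tuple $(\Theta,y_a)$ has complexity at most $2\delta\nu$.

*Proof.* The set $X$ is convex, so the roots are single-valued. The translations of $\sigma$ by $2\pi\mathrm ik\,\mathbb Z^l$ permute them. The stabilizer of $y_a$ has index $e\le\delta$, so $y_a$ has period $2\pi\mathrm ike$ in each $\sigma_i$.

Let $q$ have degree at most $m$, and put $\psi_b=q(t,e^{\sigma_1},\dots,e^{\sigma_l},\Theta,y_b)$. On a given slice, suppose that exactly $s$ of the $\psi_b$ are not identically zero, with $\psi_a$ among them. On that slice their product is the $s$-th elementary symmetric function of all the $\psi_b$.

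This function is symmetric in the roots, of degree at most $m$ in each. After multiplication by the $m$-th power of the leading coefficient, it is a polynomial of degree at most $2\delta m$ in $(t,e^{\sigma_1},\dots,e^{\sigma_l},\Theta)$. Hence $\psi_a$ has at most $2\delta\nu m$ zeros on the slice. ∎

**Lemma A.2** (Hayman [8, Theorem 5.1]). If $\psi$ is holomorphic and zero-free in the unit disc, and takes no value more than $N$ times, then $|\psi'(0)|\le4N|\psi(0)|$.

**Lemma A.3.** Let $\Theta$ have complexity at most $\nu$ and period $2\pi\mathrm ik$, $k\le\nu$. Let $\psi$ be a polynomial of degree at most $m$ in $\Theta$, where $m\ge1$.

(a) The Laurent expansion $\psi=\sum c_{i\alpha}t^ie^{\alpha\cdot\sigma}$, with $i\ge0$ and $\alpha\in k^{-1}\mathbb Z^l$, satisfies
$$
\sum|c_{i\alpha}|\,4^{-i}e^{\alpha\cdot\sigma}\le e^{C\nu^3m}\int_{-1}^1\int_{\sigma+[-2,2]^l}|\psi|\qquad(\sigma\in U_2).
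$$

(b) Suppose that $m=1$, that $\psi$ has no zeros, and that $U_2\neq\emptyset$. Then there are $\alpha\in k^{-1}\mathbb Z^l$ with $|\alpha|_\infty\le8\nu$, and a constant $b$, such that
$$
|\log\psi-\alpha\cdot\sigma-b|\le C\nu^3/B\quad\text{on }X_B,\qquad\text{for all }B\ge C\nu .
$$

*Proof.* (a) Take a slice $\Delta$ of radius $1$ on which $\psi\not\equiv0$. Let $\zeta$ be its variable, and put $z=\zeta$ for a slice in $t$ and $z=e^\zeta$ otherwise. Let $\zeta_1,\dots,\zeta_N$ be the zeros of $\psi$ in $\Delta$, so that $N\le\nu m$.

The quotient $\psi/\prod(z-z(\zeta_i))$ is zero-free. By Definition 6.1, it is constant or takes no value more than $\nu^2m$ times. By Lemma A.2 its modulus varies by a factor at most $e^{C\nu^2m}$ on the concentric disc $\frac12\Delta$.

On $\Delta$, each $|z-z(\zeta_i)|$ is comparable to a fixed multiple of $|\zeta-\zeta_i|$, with absolute constants. On any segment $I\subset\frac12\Delta$ of length $\frac14$, the mean of $\log|\zeta-\zeta_i|$ is at least $-C$. Jensen's inequality therefore gives
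$$
\sup_{\frac12\Delta}|\psi|\le e^{C\nu^2m}\int_I|\psi| .
$$
Apply this once in $t$. Then apply it in each $\sigma_i$ along a chain of $O(k)$ slices, covering one imaginary period and ending on a real segment. For $\sigma'\in U_1$ we get
$$
\sup_{|t|=1/2,\ \operatorname{Re}\sigma=\sigma'}|\psi|\le e^{C\nu^3m}\int_{-1}^1\int_{\sigma'+[-1,1]^l}|\psi| .
$$
For $\sigma\in U_2$, use Cauchy's estimate at $\sigma'=\sigma+\operatorname{sign}\alpha$, with the sign taken componentwise. It bounds $|c_{i\alpha}|4^{-i}e^{\alpha\cdot\sigma}$ by $2^{-i}e^{-|\alpha|_1}$ times this supremum. These factors sum to at most $Ck^l$.

(b) On each slice $\psi$ is constant or takes no value more than $\nu$ times. By Lemma A.2, the partial derivatives of $\log\psi$ are bounded by $8\nu$ on $X_2$. Write $\log\psi=\alpha\cdot\sigma+\chi$, with $\chi$ periodic. Then $\alpha\in k^{-1}\mathbb Z^l$ and $|\alpha|_\infty\le8\nu$.

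For $\sigma'\in U_2$, the oscillation of $\chi$ on $\{|t|=\frac14,\ \operatorname{Re}\sigma=\sigma'\}$ is at most $C\nu^2$. So its Laurent coefficients satisfy $|b_{i\lambda}|4^{-i}e^{\lambda\cdot\sigma'}\le C\nu^2$ for $(i,\lambda)\ne0$. On $X_B$, take $\sigma'=\operatorname{Re}\sigma+(B-2)\operatorname{sign}\lambda$. This gives
$$
|\chi-b_{00}|\le C\nu^2\sum_{(i,\lambda)\ne0}(4/B)^ie^{-(B-2)|\lambda|_1}\le C\nu^3/B .\qquad∎
$$

**Lemma A.4.** Let $\psi$ be holomorphic and bounded by $M$ up to distance $\delta$ from an interval of length $\Lambda$. Put $\vartheta=\min(1,\delta/\Lambda)$. The $n$-point Gauss–Legendre rule on that interval has error at most $C\Lambda M\vartheta^{-1}e^{-\vartheta n}$. Its nodes are at distance at least $\Lambda/(Cn^2)$ from the endpoints.

*Proof.* The neighborhood contains the Bernstein ellipse of parameter $1+\vartheta$. So $\psi$ lies within $2M\vartheta^{-1}(1+\vartheta)^{1-2n}$ of a polynomial of degree $2n-1$ on the interval [10, Theorem 8.2]. The rule is positive and exact for that polynomial, which gives the error bound. The statement on the nodes follows from Bruns' inequality [9, Section 6.21]. ∎
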